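\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,mathpazo}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zhat}{\widehat\ZZ}
\newcommand{\OO}{\mathcal O}
\newcommand{\calB}{\mathcal B}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calU}{\mathcal U}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\Kbar}{{\overline K}}
\newcommand{\Pibar}{\overline\Pi}
\newcommand{\Gambar}{\overline\Gamma}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
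\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Geometric monodromy and large Galois images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian scheme over a non-empty open subvariety $U$ of $\PP^n_K$, where $K$ is a number field. Zywina proved that, for all $u\in U(K)$ outside a set of density $0$, the adelic Galois image of the fiber $A_u$ has bounded index in the monodromy group of the family. We give a short proof. It works with one semisimple group over $\QQ$, the connected geometric monodromy group, in place of the $\ell$-adic monodromy groups of the fibers. It uses no open image theorem and nothing that depends on the classification of finite simple groups.
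\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field with algebraic closure $\Kbar$ and absolute Galois group $\Gal_K$. Let $U$ be a non-empty open subvariety of $\PP^n_K$ with $n\geq 1$, and let $A\to U$ be an abelian scheme of relative dimension $g\geq 1$. The action of the \'etale fundamental group on the torsion of a geometric fiber is a representation
\[
\rho_A\colon \pi_1(U)\to \GL_{2g}(\Zhat).
\]
A point $u\in U(K)$ determines a section of $\pi_1(U)\to\Gal_K$, up to conjugation. Its composition with $\rho_A$ is the representation $\rho_{A_u}$ of $\Gal_K$ on the torsion of the abelian variety $A_u$.

We order $\PP^n(K)$ by the absolute multiplicative height $H$. A subset has \emph{density} $\delta$ if it contains a proportion $\delta+o(1)$ of the points of height at most $x$ as $x\to\infty$. Our purpose is to give a simpler proof of the following theorem \cite[Theorem~1.1]{Zyw19a}.

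\begin{thm}[Zywina]\label{T:main}
For every $A\to U$ as above, there is a constant $C$ for which the set of $u\in U(K)$ satisfying
\[
[\rho_A(\pi_1(U)):\rho_{A_u}(\Gal_K)]\leq C
\]
has density $1$.
\end{thm}

The original proof rests on the effective open image theorem of the companion paper \cite{Zyw19b}. It also uses $\ell$-independence results for $\ell$-adic monodromy groups, the Larsen--Pink theorem on finite linear groups \cite{LP11}, the Fulman--Guralnick theorem on derangements \cite{FG12}, and the bound of Liebeck, Pyber and Shalev for the number of maximal subgroups \cite{LPS07}, which depends on the classification of finite simple groups. We need none of these. Our main inputs are the large sieve, Deligne's theorems on monodromy and on weights, Nori's theory, and the Masser--W\"ustholz theorem. All four already underlie the original proof.

\subsection{General base}
As in \cite{Zyw19a}, the theorem has a consequence for other bases.

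\begin{thm}[Zywina]\label{T:general}
Let $A$ be an abelian scheme over a smooth, geometrically integral $K$-variety $X$ of positive dimension. Then $[K(v):K]$ and $[\rho_A(\pi_1(X)):\rho_{A_v}(\Gal_{K(v)})]$ are both bounded on some infinite set of closed points $v$ of $X$.
\end{thm}

\subsection{The constant $C$}
Our constant depends only on the monodromy group $\Lambda\subseteq\GL_{2g}(\ZZ)$ of the complex family. In particular, one constant serves for all finite extensions of $K$. It is in general not the value described in \cite[\S1.2]{Zyw19a}, and we make no attempt to keep it small.

\subsection{Some earlier results}
Results of this kind began with Duke \cite{Duk97} and Jones \cite{Jon10}, who treated elliptic curves over $\QQ$. Non-isotrivial families of elliptic curves over number fields were handled in \cite{Zyw10}. Landesman, Swaminathan, Tao and Xu \cite{LSTX19} treated families whose monodromy is open in $\GSp_{2g}(\Zhat)$ and found the best $C$ for them. For arbitrary families, Cadoret \cite{Cad15} showed that the index is finite outside a thin set.

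We keep the division of the primes into three ranges used in \cite{Zyw10,LSTX19,Zyw19a}; in \cite{LSTX19} the strategy is also credited to unpublished work of Zureick-Brown and Zywina. Other borrowed ideas are the following. Proving Hilbert irreducibility from the large sieve and Jordan's lemma is the method of Cohen and Serre \cite[Ch.~13]{Ser97}. Combining a commutant, a maximal torus coming from a Frobenius element, and Nori's theory goes back to Serre and Wintenberger \cite{Win02}, and it is made effective with the Masser--W\"ustholz theorem in \cite{Zyw19b}. The eigenvalue count in \S\ref{S:large} is an elementary substitute for Serre's Frobenius tori, cf.~\cite{LP97}. Lemma~\ref{L:separate} is in the spirit of Serre's independence criterion \cite{Ser13}.

\subsection{Overview}
Define
\[
\Pi:=\rho_A(\pi_1(U)),\qquad \Gamma:=\rho_A(\pi_1(U_\Kbar)),\qquad \Pi_u:=\rho_{A_u}(\Gal_K).
\]
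The group $\Gamma$ is normal in $\Pi$, and $\Pi_u\Gamma=\Pi$ because $u$ gives a section. Hence
\begin{equation}\label{E:index}
[\Pi:\Pi_u]=[\Gamma:\Gamma\cap\Pi_u].
\end{equation}
So it is enough to find a large part of $\Gamma$ inside $\Pi_u$, and the structure of $\Pi/\Gamma$ never has to be determined. This is a real saving, since $\Gamma$ is the closure of a finitely generated group of integer matrices and is governed by a semisimple group $G$ over $\QQ$. Let $S_\ell$ be the group generated by the unipotent $\FF_\ell$-points of $G$; see \S\ref{S:geometric}.

In \S\ref{S:reduction}, a commutator argument reduces the theorem to showing that, for most $u$, the image of $\Pi_u$ modulo $\ell$ contains $S_\ell$ for all $\ell$ beyond a fixed bound. In \S\ref{S:sieve}, we prove the one sieve estimate that we need. Consider now the points of height at most $x$.

The primes $\ell\leq(\log x)^\gamma$ are treated in \S\ref{S:hilbert}. The difficulty is that the Frobenius elements at a given prime of $K$ all lie in one coset of the geometric monodromy group, and a coset need not contain a derangement. We sieve only with primes whose coset contains an element that \emph{centralizes} the geometric monodromy group modulo $\ell$. For those cosets the classical lemma of Jordan is enough (Lemma~\ref{L:Jordan}). This replaces the group theory of \cite[\S\S7--8]{Zyw19a}.

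The primes $\ell>(\log x)^\gamma$ are treated in \S\ref{S:large}. We show that a space of matrices normalized by the mod $\ell$ Galois image is also normalized by $G$. We apply this to the span of the logarithms of the unipotent elements of the image. This replaces the effective open image theorem.

\subsection{Notation}
Put $m:=2g$. The letters $\ell$ and $p$ denote rational primes, and $\p$ denotes a maximal ideal of $\OO_K$, of norm $N(\p)$. For a closed subgroup $M$ of $\GL_m(\Zhat)$, we write $M_\ell$ and $\overline M_\ell$ for its images in $\GL_m(\ZZ_\ell)$ and $\GL_m(\FF_\ell)$. We also regard $\GL_m(\ZZ_\ell)$ as a direct factor of $\GL_m(\Zhat)$. Thus $M\cap\GL_m(\ZZ_\ell)$ consists of the elements of $M$ that are trivial at all $p\neq\ell$.

Let $\calB(x):=\{u\in U(K):H(u)\leq x\}$. The set $U(K)$ has density $1$, and $|\calB(x)|\asymp x^{(n+1)[K:\QQ]}$ by Schanuel's theorem. A property holds for \emph{almost all} $u\in\calB(x)$ if the proportion of exceptions tends to $0$ as $x\to\infty$. Implicit constants, and the bounds meant by the word ``bounded'', may depend on $A\to U$ but never on $\ell$, $\p$, $u$ or $x$. In \S\ref{S:geometric} and \S\ref{S:reduction} they depend only on $\Lambda$.

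\section{Geometric monodromy}\label{S:geometric}

This section fixes notation and collects known facts.

\subsection{The group $G$}
Fix an embedding $\Kbar\subseteq\CC$, a base point $u_0\in U(K)$ and a basis of $H_1(A_{u_0}(\CC),\ZZ)$. Let $\Lambda\subseteq\GL_m(\ZZ)$ be the image of the topological fundamental group of $U(\CC)$. It is finitely generated, and its closure in $\GL_m(\Zhat)$ is $\Gamma$. For each $u\in U(K)$, choose a path from $u$ to $u_0$ in $U(\CC)$. This gives compatible inclusions $\Pi_u\subseteq\Pi$ and $\End(A_{u,\Kbar})\subseteq\Mat_m(\ZZ)$.

Let $G$ be the neutral component of the Zariski closure of $\Lambda$ in $\GL_{m,\QQ}$. It is semisimple by \cite[Corollaire~4.2.9]{Del71}. Let $\calG$ be the Zariski closure of $G$ in $\GL_{m,\ZZ}$. Since $\Pi_\ell$ normalizes $\Gamma_\ell$, it normalizes $G_{\QQ_\ell}$ and $\calG_{\ZZ_\ell}$. Hence $\Pibar_\ell$ normalizes $\calG_{\FF_\ell}$.

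Let $S_\ell$ be the subgroup of $\calG(\FF_\ell)$ generated by its unipotent elements, and let $\fg_\ell\subseteq\Mat_m(\FF_\ell)$ be the Lie algebra of $\calG_{\FF_\ell}$. When $\ell$ is understood, $k$ denotes an algebraic closure of $\FF_\ell$.

\subsection{Two classical theorems}
Serre's version of Hilbert's irreducibility theorem for $\ell$-adic Lie groups \cite[\S10.6, \S13.1]{Ser97} says that
\begin{equation}\label{E:HIT}
\text{for each fixed $\ell$, the set of $u\in U(K)$ with $\Pi_{u,\ell}=\Pi_\ell$ has density $1$.}
\end{equation}

Jordan's theorem gives an integer $j$, depending only on $m$, with the following property: a finite linear group of degree at most $m^2$, whose order is invertible in the ground field, has an abelian subgroup of index at most $j$. We set
\[
J:=m^2j\qquad\text{and}\qquad f:=J!.
\]
In any group, a subgroup of index at most $J$ contains all $f$-th powers.

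\subsection{Reduction modulo large primes}
For $\ell>m$, the truncated series $\log$ and $\exp$ are inverse bijections between the unipotent and the nilpotent matrices in $\Mat_m(\FF_\ell)$.

\begin{prop}\label{P:facts}
There is a constant $b>J$, depending only on $\Lambda$, such that every prime $\ell\geq b$ has the following properties.
\begin{enumerate}
\item[(i)] The group scheme $\calG_{\ZZ_\ell}$ is semisimple, and in particular smooth, with the same geometric root datum as $G$.
\item[(ii)] The group $S_\ell$ is perfect. It is the image of the $\FF_\ell$-points of the simply connected cover of $\calG_{\FF_\ell}$, and it is generated by the $\FF_\ell$-points of the unipotent radicals of the Borel subgroups of $\calG_{\FF_\ell}$. It has bounded index in $\calG(\FF_\ell)$, and its image in $\Aut(\calG_{\FF_\ell})$ has bounded index.
\item[(iii)] The logarithms of the unipotent elements of $\calG(\FF_\ell)$ lie in $\fg_\ell$ and span it. The Lie algebra $\fg_\ell\otimes k$ is a direct sum of non-abelian simple ideals.
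\item[(iv)] If a connected reductive subgroup $R$ of $\calG_k$ contains a maximal torus of $\calG_k$, and the center of $R(k)$ is central in $\calG(k)$, then $R=\calG_k$.
\item[(v)] We have $S_\ell\subseteq\Gambar_\ell$.
\item[(vi)] Let $M$ be a subgroup of $\GL_m(\FF_\ell)$. If a nilpotent matrix $\xi$ lies in the $\FF_\ell$-span of the logarithms of the unipotent elements of $M$, then $\exp\xi\in M$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) follows by spreading out. Part (ii) is the standard theory of Lang and Steinberg \cite[Chs.~21 and 24]{MT11}; both indices are bounded in terms of the root system.

In characteristic $0$, the map $\log$ identifies the unipotent elements of $G$ with the nilpotent elements of its Lie algebra, and this spreads out. The span of the nilpotent elements $\xi\in\fg_\ell$ is stable under each $\exp\xi$, hence under each $\ad\xi$. It is thus a subalgebra containing the nilradicals of two opposite Borel subalgebras, so it is $\fg_\ell$. The rest of (iii) is the simplicity of Chevalley algebras in large characteristic.

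Part (iv) is the theorem of Borel and de Siebenthal; here is why it holds for large $\ell$. Let $T\subseteq R$ be the maximal torus, and let $\Psi\subseteq\Phi$ be the roots of $R$ and $\calG_k$. For $\ell>3$ the symmetric set $\Psi$ is closed \cite[\S\S2.5, 3.4]{BT65}, so $\Psi=\Phi\cap\ZZ\Psi$ \cite[VI, \S1.7]{Bou68}. There are finitely many possible $\Psi$, so we may assume that $X^*(T)/\ZZ\Psi$ has no $\ell$-torsion. Then $\ZZ\Psi$ is the group of characters trivial on the center of $R(k)$, and this contains $\Phi$ by hypothesis.

Parts (v) and (vi) are due to Nori; see \cite[Theorem~5.1]{Nor87} and \cite[Theorems~A and B]{Nor87}, respectively.
\end{proof}

\section{Main reduction}\label{S:reduction}

The following purely group-theoretic statement lets us work with one prime at a time.

\begin{prop}\label{P:reduction}
After increasing $b$, there is a constant $C$, depending only on $\Lambda$, with the following property. Let $M$ be a closed subgroup of $\Pi$ such that $M_\ell\supseteq\Gamma_\ell$ for all $\ell<b$ and $\overline M_\ell\supseteq S_\ell$ for all $\ell\geq b$. Then $[\Gamma:\Gamma\cap M]\leq C$.
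\end{prop}

\subsection{Separating the primes}

\begin{lemma}\label{L:separate}
Let $M$ be a closed subgroup of $\GL_m(\Zhat)$ and let $P$ be a closed pro-$\ell$ subgroup of $M_\ell$. If $a\in P$, and if $c\in M_\ell$ normalizes $P$, then the commutator $[a^f,c^f]$ lies in $M\cap\GL_m(\ZZ_\ell)$.
\end{lemma}

\begin{proof}
Let $\tilde P$ be a Sylow pro-$\ell$ subgroup of the inverse image of $P$ in $M$. It maps onto $P$, so any other such Sylow subgroup is conjugate to $\tilde P$ by an element of $\ker(M\to M_\ell)$. Therefore $c$ has a lift $\tilde c\in M$ that normalizes $\tilde P$. Lift $a$ to $\tilde a\in\tilde P$. It suffices to show that $\tilde a^f$ and $\tilde c^f$ commute in $\GL_m(\ZZ_p)$ for each $p\neq\ell$.

The pro-$\ell$ group $\tilde P_p\subseteq\GL_m(\ZZ_p)$ is finite. By Jordan's theorem, its $f$-th powers generate an abelian group $E$. The element $\tilde c$ normalizes $E$, so it permutes the common eigenspaces of $E$ in $\overline\QQ_p^{\,m}$. There are at most $m$ of these. Hence $\tilde c^f$ preserves each of them, and so commutes with $E$.
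\end{proof}

\subsection{Proof of Proposition~\ref{P:reduction}}
For each $\ell$ we define a closed subgroup $\Delta_\ell$ of $\GL_m(\ZZ_\ell)$ in terms of $\Lambda$, and show that $\Delta_\ell\subseteq M$.

\medskip
\noindent$\bullet$ Suppose that $\ell<b$. Let $P$ be the kernel of $\Gamma_\ell\to\Gambar_\ell$, and let $\Delta_\ell$ be the closed normal subgroup of $P$ generated by the $[a^f,c^f]$ with $a,c\in P$. Lemma~\ref{L:separate} gives $\Delta_\ell\subseteq M$.

The Lie algebra of $\Gamma_\ell$ lies in that of $G_{\QQ_\ell}$ and is stable under $\Lambda$. So it is an ideal, and hence semisimple. Its quotient, the Lie algebra of $P/\Delta_\ell$, is abelian because $f$-th powers commute in $P/\Delta_\ell$. This quotient is therefore zero, and $\Delta_\ell$ is open in $\Gamma_\ell$.

\medskip
\noindent$\bullet$ Suppose that $\ell\geq b$. Let $\Delta_\ell$ be the inverse image of $S_\ell$ in $\calG(\ZZ_\ell)$, and let $X$ be the inverse image of $S_\ell$ in $M\cap\GL_m(\ZZ_\ell)$.

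We first show that $X$ maps onto $S_\ell$. Take a Borel subgroup of $\calG_{\FF_\ell}$, with unipotent radical $V$, and a maximal torus in it. The sum $\lambda$ of the positive coroots is a cocharacter defined over $\FF_\ell$ that lifts to the simply connected cover, so $\bar c:=\lambda(2)$ lies in $S_\ell$. A root of height $i$ takes the value $4^{fi}$ on $\bar c^f$, and this is not $1$ if $b$ is large enough. So $\bar c^f$ commutes with no non-trivial element of $V(\FF_\ell)$. As $\ell\nmid f$, the map $a\mapsto[a^f,\bar c^f]$ from $V(\FF_\ell)$ to itself is injective, hence bijective. Now apply Lemma~\ref{L:separate} to the inverse image of $V(\FF_\ell)$ in $M_\ell$ and a lift of $\bar c$. It shows that the image of $X$ contains $V(\FF_\ell)$, and these groups generate $S_\ell$.

Put $Y:=X\cap\Delta_\ell$. The group $X$ normalizes $\Delta_\ell$ and has the same image modulo $\ell$, so $X/Y\cong X\Delta_\ell/\Delta_\ell$ is a pro-$\ell$ group. Since $S_\ell$ is perfect, $Y$ also maps onto $S_\ell$.

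We finish with Serre's lifting argument, cf.~\cite[IV, \S3.4]{Ser68}. Let $y=1+w\in Y$ have unipotent reduction $\bar y$. Then $w^m\equiv0\pmod\ell$, so $w^\ell\equiv0\pmod{\ell^2}$ because $\ell>2m$. The binomial theorem gives $y^\ell\equiv1+\ell\log\bar y\pmod{\ell^2}$, and by induction
\[
y^{\ell^i}\equiv1+\ell^i\log\bar y\pmod{\ell^{i+1}}\qquad(i\geq1).
\]
The elements $\log\bar y$ span $\fg_\ell$, which is the kernel of $\calG(\ZZ/\ell^{i+1}\ZZ)\to\calG(\ZZ/\ell^i\ZZ)$. Hence $Y=\Delta_\ell$, and $\Delta_\ell\subseteq M$.

\medskip
Since $M$ is closed, it contains $\Delta:=\prod_\ell\Delta_\ell$. The group $\Gamma^\circ:=\Gamma\cap\calG(\Zhat)$ is open in $\Gamma$, so it is topologically finitely generated. For each $\ell$, the elements of $\Gamma^\circ$ whose $\ell$-component lies in $\Delta_\ell$ form an open subgroup. Its index is bounded independently of $\ell$ by Proposition~\ref{P:facts}(ii). A finitely generated profinite group has only finitely many open subgroups of a given index, so the intersection $\Gamma^\circ\cap\Delta$ of these subgroups is open. We take $C:=[\Gamma:\Gamma\cap\Delta]$. \qed

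\section{Sieving}\label{S:sieve}

By resolution of singularities and spreading out, there is a positive multiple $D$ of $2\disc K$ such that the following hold over $\OO:=\OO_K[1/D]$. The variety $U$ extends to an open subscheme $\calU$ of $\PP^n_\OO$, the family $A$ extends to an abelian scheme over $\calU$, and $u_0\in\calU(\OO)$. Moreover, $\calU$ is the complement of a relative normal crossings divisor in a smooth projective $\OO$-scheme.

Fix any prime $\ell$ and a finite quotient $P$ of $\Pi_\ell$. Let $Q$ be the image of $\Gamma$ in $P$. The homomorphism $\pi_1(U)\to P$ factors through $\pi_1(\calU[1/\ell])$. The group $P/Q$ is a quotient of $\Gal_K$, and the section $u_0$ shows that it is unramified at all $\p\nmid D\ell$.

\begin{prop}\label{P:sieve}
There is a constant $c_0$ for which the following holds. Let $a\in P$, and let $\Sigma$ be a non-empty set of primes $\p\nmid D\ell$ such that $c_0|P|^4\leq N(\p)\leq x^{1/2}$ and such that $aQ$ is a Frobenius element at $\p$. Then for all $u\in\calB(x)$, apart from a proportion $O(|P|/|\Sigma|)$, there is a prime $\p\in\Sigma$ of good reduction for $A_u$ such that the image of $\rho_{A_u}(\Frob_\p)$ in $P$ is conjugate to $a$. Both $c_0$ and the implicit constant depend only on $A\to U$.
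\end{prop}

\subsection{Equidistribution over finite fields}
For $\p\in\Sigma$, let $\Omega_\p$ be the set of $v\in\calU(\FF_\p)$ for which $\Frob_v\in P$ is conjugate to $a$.

\begin{lemma}\label{L:equi}
If $c_0$ is large enough, then $|\Omega_\p|\geq N(\p)^n/(2|P|)$ for all $\p\in\Sigma$.
\end{lemma}

\begin{proof}
Put $q=N(\p)$. Let $\chi$ be an irreducible character of $P$, and let $\calF$ be the lisse $\overline\QQ_2$-sheaf on $\calU[1/\ell]$ attached to the dual representation. The boundary has relative normal crossings and the base has generic characteristic $0$. In this situation $\calF$ is automatically tame, and its higher direct images with compact support on $\Spec\OO[1/\ell]$ are lisse \cite[\S4.7]{Kat80}. So
\[
H^i_c(\calU_{\overline\FF_\p},\calF)\cong H^i_c(U_\Kbar,\calF),
\]
compatibly with Frobenius. These spaces have dimension $O(\chi(1))$, by Poincar\'e duality and because $U(\CC)$ has the homotopy type of a finite complex. For $i=2n$ we get the $Q$-coinvariants of the representation, twisted by $-n$. For $i<2n$, the eigenvalues of geometric Frobenius have absolute value at most $q^{n-1/2}$ by \cite[\S3.3]{Del80}. The trace formula now gives
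\[
\sum_{v\in\calU(\FF_\p)}\chi(\Frob_v)=\frac{q^n}{|Q|}\sum_{s\in aQ}\chi(s)+O(\chi(1)q^{n-1/2}).
\]
The indicator function of the conjugacy class of $a$ is a combination of the $\chi$ with coefficients of absolute value at most $1$, and $\sum_\chi\chi(1)\leq|P|$. Since this class meets $aQ$, we obtain $|\Omega_\p|\geq q^n/|P|-O(|P|q^{n-1/2})$. The lemma follows from $q\geq c_0|P|^4$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:sieve}}
We use the large sieve in the following form \cite[\S12.1]{Ser97}. Suppose that a proportion $\omega_\p$ of the classes in $\FF_\p^{n+1}$ is removed for each $\p$ of norm at most $x^{1/2}$. Then the number of remaining vectors of size $O(x)$ in the lattice $\OO_K^{n+1}$ is $O(x^{(n+1)[K:\QQ]}/\sum_\p\omega_\p)$.

If $u$ reduces into $\Omega_\p$ for some $\p\in\Sigma$, then it satisfies the conclusion of the proposition. Every $u\in\calB(x)$ has a coordinate vector in $\OO_K^{n+1}$ of size $O(x)$ \cite[\S13.4]{Ser97}. For an exceptional $u$, this vector avoids the non-zero classes lying over $\Omega_\p$ for all $\p\in\Sigma$. By Lemma~\ref{L:equi}, those classes make up a proportion $\omega_\p\geq1/(4|P|)$ of $\FF_\p^{n+1}$. The large sieve gives the stated bound. \qed

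\section{Hilbert irreducibility}\label{S:hilbert}

We now treat the primes that are at most a power of $\log x$.

\begin{prop}\label{P:medium}
Fix $\gamma>0$. Almost all $u\in\calB(x)$ satisfy $\Pibar_{u,\ell}=\Pibar_\ell$ for every prime $\ell$ with $b\leq\ell\leq(\log x)^\gamma$.
\end{prop}

\subsection{Derangements}
Jordan's lemma says that a finite group acting transitively on a set with more than one point has an element without fixed points. This fails for cosets: every transposition of three letters fixes a letter. It survives for the following cosets.

\begin{lemma}\label{L:Jordan}
Let $Q$ be a normal subgroup of a finite group $P$, and let $z\in P$ centralize $Q$. Let $M$ be a subgroup with $MQ=P$. If every element of $zQ$ is conjugate in $P$ to an element of $M$, then $M=P$.
\end{lemma}

\begin{proof}
The group $Q$ acts transitively on $P/M$, and each element of $zQ$ has a fixed point. The set of fixed points of $z$ is non-empty and $Q$-stable, so $z$ acts trivially. Thus each element of $Q$ has a fixed point, and $|P/M|=1$ by Jordan's lemma.
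\end{proof}

In our situation, a positive proportion of the cosets are of this kind.

\begin{lemma}\label{L:inner}
For $\ell\geq b$, let $Z_\ell$ be the centralizer of $\Gambar_\ell$ in $\Pibar_\ell$. Then the normal subgroup $Z_\ell\Gambar_\ell$ has bounded index in $\Pibar_\ell$.
\end{lemma}

\begin{proof}
Let $Z$ be the kernel of $\Pibar_\ell\to\Aut(\calG_{\FF_\ell})$. By Proposition~\ref{P:facts}(ii) and (v), the group $Z\Gambar_\ell$ has bounded index in $\Pibar_\ell$. So it suffices to bound $[Z:Z\cap Z_\ell]$.

The group $Z\cap\Gambar_\ell$ has bounded order, since its intersection with $\calG(\FF_\ell)$ has bounded index in it and is central in $\calG_{\FF_\ell}$. The $Z$-conjugates of an element $s\in\Gambar_\ell$ lie in $s(Z\cap\Gambar_\ell)$, so the centralizer of $s$ in $Z$ has bounded index. Let $s$ run through the reductions of a finite set of generators of $\Lambda$.
\end{proof}

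\subsection{Split primes}
We need a supply of primes that split in a field varying with $\ell$. Chebyshev's method suffices, with a deletion trick of Erd\H{o}s \cite{Erd55}.

\begin{lemma}\label{L:split}
Let $L=\QQ(\theta)$ be Galois of degree $d$ over $\QQ$, where $\theta$ is an algebraic integer. Let $y\geq2$ be an integer that bounds the absolute values of the conjugates of $\theta$. Then at least $y/(2d)-d^2\log_2(2y)$ primes $p\leq(2y)^{2d}$ split completely in $L$.
\end{lemma}

\begin{proof}
Put $\theta_i:=\theta+2y^2+i$ for $1\leq i\leq y$. All conjugates of $\theta_i$ have absolute value between $y^2$ and $4y^2$. For each prime ideal $\q$ of $\OO_L$ dividing $\prod_i\theta_i$, mark one index $i_\q$ at which the valuation $v_\q(\theta_i)$ is largest. Then $v_\q(\theta_i)\leq v_\q(i-i_\q)$ for $i\neq i_\q$, and $\prod_{i\neq i_\q}(i-i_\q)$ divides $y!$. So the product of the unmarked $\theta_i$ divides $y!$. Comparing norms, we see that at most $y/2$ indices are unmarked.

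There are thus at least $y/2$ ideals $\q$. They lie over at least $y/(2d)$ primes $p$, each at most $(4y^2)^d$. If $p$ does not split completely, then some $\sigma\neq1$ in $\Gal(L/\QQ)$ fixes $\q$, so $\q$ divides $\sigma\theta_{i_\q}-\theta_{i_\q}=\sigma\theta-\theta$. Then $p$ divides the discriminant of $\theta$, which has absolute value at most $(2y)^{d^2}$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:medium}}
Take $x$ large and $b\leq\ell\leq(\log x)^\gamma$. Put $P=\Pibar_\ell$ and $Q=\Gambar_\ell$, so that $|P|\leq(\log x)^{\gamma m^2}$. Let $L$ be the Galois closure over $\QQ$ of the extension of $K$ with group $P/Z_\ell Q$. By Lemma~\ref{L:inner}, its degree is at most a constant $d$. It is unramified outside $D\ell$, so $|\disc L|\ll\ell^d$ \cite[\S1.4]{Ser81}. By Minkowski's second theorem, $L$ has a $\QQ$-basis of algebraic integers whose conjugates are $O(|\disc L|^{1/2})$. Some combination $\theta$ of these with bounded integer coefficients generates $L$.

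We may therefore apply Lemma~\ref{L:split} with $y:=\lfloor x^{1/(5d)}\rfloor$. It gives $\gg y$ primes $\p$ of $K$ of norm at most $x^{1/2}$ that split completely in $L$. There are still $\gg y$ after we discard those that divide $D\ell$ or have norm less than $c_0|P|^4$. Each has a Frobenius element in $P/Q$ of the form $zQ$ with $z\in Z_\ell$. So a single $z$ serves for a set $\Sigma$ of $\gg y/|P|$ of these primes.

Apply Proposition~\ref{P:sieve} to $\Sigma$ and to each $a\in zQ$. Apart from a proportion $O(|P|^3/y)$ of the $u\in\calB(x)$, every element of $zQ$ is conjugate to an element of $\Pibar_{u,\ell}$. For these $u$ we have $\Pibar_{u,\ell}=P$ by Lemma~\ref{L:Jordan}. The sum of the exceptional proportions over all $\ell$ is $O((\log x)^{\gamma(3m^2+1)}/y)$, which tends to $0$. \qed

\section{Big images for large primes}\label{S:large}

The remaining primes are covered by the following.

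\begin{prop}\label{P:large}
There is a constant $\gamma>0$ such that almost all $u\in\calB(x)$ satisfy $\Pibar_{u,\ell}\supseteq S_\ell$ for every prime $\ell>(\log x)^\gamma$.
\end{prop}

\subsection{Counting eigenvalues}
For an invertible $m\times m$ matrix $a$ over a field, let $\nu(a)$ be the number of distinct ratios of two eigenvalues of $a$. This is the number of distinct eigenvalues of $a$ acting on $\Mat_m$ by conjugation. An upper bound on $\nu$ defines a Zariski closed subset of $\GL_{m,\ZZ}$, because the map from the roots of a monic polynomial to its coefficients is finite. Fix an integer $e\geq1$ for which
\[
r:=\max_{a\in\Pi_2}\nu(a^e)
\]
is as small as possible.

\begin{lemma}\label{L:upper}
For $\ell\geq b$, we have $\nu((as)^e)\leq r$ for all $a\in\Pibar_\ell$ and $s\in\calG(k)$.
\end{lemma}

\begin{proof}
By \eqref{E:HIT}, there is a point $u$ with $\Pi_{u,\ell}=\Pi_\ell$. The Frobenius elements of $A_u$ at good primes $\p\nmid2\ell$ are dense in $\Pi_\ell$. Their characteristic polynomials have integer coefficients and are the same for $\ell$ as for $2$. Hence $\nu(a^e)\leq r$ for all $a\in\Pi_\ell$.

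Now fix $a\in\Pi_\ell$. The closed subset of $\GL_{m,\ZZ_\ell}$ defined by $\nu((as)^e)\leq r$ contains the $\QQ_\ell$-points $s\in\Lambda$. So it contains $G_{\QQ_\ell}$, and hence its closure $\calG_{\ZZ_\ell}$.
\end{proof}

\subsection{A criterion}

\begin{lemma}\label{L:criterion}
Let $\ell\geq b$, and let $M$ be a subgroup of $\Pibar_\ell$ with the following properties.
\begin{enumerate}
\item[(a)] Some $t\in M$ satisfies $\nu(t^{ef})\geq r$.
\item[(b)] Every subspace of $k^m$ that is stable under a subgroup of index at most $mJ$ in $M$ is the image of a projector commuting with $\calG(k)$.
\end{enumerate}
Then $M\supseteq S_\ell$.
\end{lemma}

\begin{proof}
All groups act on $\Mat_m(k)$ by conjugation. The semisimple part of $t$ is a power of $t$, so we may assume that $t$ has order prime to $\ell$. Put $\tau:=t^f$.

\medskip
\emph{Step 1. There is a maximal torus $T$ of $\calG_k$ that preserves every $\tau$-stable subspace of $\Mat_m(k)$.}

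The Dynkin diagram of $\calG_k$ has fewer than $m$ vertices, so $\tau$ acts on $\calG_k$ as an inner automorphism. This automorphism has order prime to $\ell$, so $\tau$ centralizes a maximal torus $T$. Decompose $\Mat_m(k)$ into simultaneous eigenspaces, indexed by pairs $(\lambda,\chi)$ of an eigenvalue of $\tau$ and a character of $T$. The eigenvalues of $(\tau s)^e$, for $s\in T(k)$, are the $\lambda^e\chi(s)^e$. For general $s$, distinct pairs $(\lambda^e,\chi)$ give distinct values. So there are at most $r$ such pairs by Lemma~\ref{L:upper}. But $\lambda^e$ already takes at least $r$ values by (a). Hence $\lambda$ determines $\chi$, and $T$ acts by scalars on each eigenspace of $\tau$.

\medskip
\emph{Step 2. If a subspace $W$ of $\Mat_m(k)$ is stable under a subgroup $M_1$ of index at most $J$ in $M$, then $W$ is stable under $\calG_k$.}

Let $R$ be the reduced neutral component of the stabilizer of $W$ in $\calG_k$. It is normalized by $M_1$. It contains $T$, since $\tau\in M_1$.

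The subspace of $k^m$ fixed by the unipotent radical of $R$ is $M_1$-stable, so it has a $\calG(k)$-stable complement by (b). A unipotent group has a non-zero fixed vector in any non-zero representation, so this complement is zero. Thus $R$ is reductive, and the center of $R(k)$ lies in $T(k)$.

The eigenspaces of this center in $k^m$ are permuted by $M_1$. Each is therefore stable under a subgroup of index at most $mJ$ in $M$, and so under $\calG(k)$ by (b). Hence the center of $R(k)$ is central in $\calG(k)$. Proposition~\ref{P:facts}(iv) gives $R=\calG_k$.

\medskip
\emph{Step 3. The $k$-span $\fh$ of the logarithms of the unipotent elements of $M$ contains $\fg_\ell$.}

Suppose that some simple ideal $\fs$ of $\fg_\ell\otimes k$ is not contained in $\fh$. The space $\fh$ is $M$-stable, so $[\fs,\fh]\subseteq\fh$ by Step~2. Thus $\fs\cap\fh$ is a proper ideal of $\fs$, and it is zero.

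The group $M$ permutes the simple ideals, of which there are at most $m^2<\ell$. A unipotent element $a\in M$ has order dividing $\ell$, so it preserves $\fs$. Since $\ell>2m$, the operator $\ad(\log a)$ is the logarithm of conjugation by $a$, and it preserves $\fs$ too. So $[\log a,\fs]\subseteq\fs\cap\fh=0$, and $a$ acts trivially on $\fs$.

The stabilizer of $\fs$ in $M$ therefore acts on $\fs$ through a group of order prime to $\ell$. By Jordan's theorem, a subgroup of index at most $m^2j=J$ in $M$ acts on $\fs$ through an abelian group, and so preserves a line in $\fs$. By Step~2 this line is an ideal. This is impossible, since $\fs$ is simple and non-abelian.

\medskip
The lemma follows from Step~3 and Proposition~\ref{P:facts}(iii) and (vi).
\end{proof}

\subsection{Proof of Proposition~\ref{P:large}}
We check the conditions of Lemma~\ref{L:criterion} for $M=\Pibar_{u,\ell}$, with $x$ large.

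\medskip
\noindent$\bullet$ \emph{Condition} (a). The set of $a\in\Pi_2$ with $\nu(a^{ef})\geq r$ is open and stable under conjugation. It is non-empty by the minimality of $r$. So it contains the inverse image of a conjugacy class in a fixed finite quotient $P$ of $\Pi_2$. Apply Proposition~\ref{P:sieve} to an element of this class, taking for $\Sigma$ all the eligible primes of norm at most $\log x$. We have $|\Sigma|\to\infty$ by the Chebotarev density theorem. So for almost all $u\in\calB(x)$, there is a good prime $\p$ of $A_u$ with $N(\p)\leq\log x$ whose Frobenius eigenvalues $\alpha_1,\dots,\alpha_m$ give at least $r$ distinct numbers $(\alpha_i/\alpha_{i'})^{ef}$.

Two of these numbers can become equal modulo a prime above $\ell$ only if $\ell$ divides the norm of a non-zero algebraic integer of the form
\[
(\alpha_{i_1}\alpha_{i_2})^{ef}-(\alpha_{i_3}\alpha_{i_4})^{ef}.
\]
This integer has degree at most $m!$, so by Weil's bound its norm has absolute value at most $(2(\log x)^{ef})^{m!}$. For all larger $\ell$, the image of $\Frob_\p$ in $\Pibar_{u,\ell}$ satisfies (a).

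\medskip
\noindent$\bullet$ \emph{Condition} (b). Let $h$ denote the stable Faltings height. We use the following theorem of Masser and W\"ustholz \cite[Corollaries~1 and 2]{MW95}. For all $g$ and $d$ there are constants $c$ and $\kappa$ such that, if $B$ is an abelian variety of dimension $g$ over a number field $L$ of degree at most $d$ and $\ell>c\max\{1,h(B)\}^\kappa$, then $B[\ell]$ is a semisimple $\Gal_L$-module with commutant $\End_L(B)\otimes\FF_\ell$.

We also use the standard estimate $\max\{1,h(A_u)\}\ll\log x$ for $u\in\calB(x)$, whose proof we recall. By Zarhin's trick, $(A\times A^\vee)^4$ is principally polarized, and its fibers have height $8h(A_u)$ \cite[IV, \S3]{FW92}. It defines a morphism $\varphi$ from $U$ to a Siegel moduli variety. By \cite[\S3]{Fal86}, this variety has a projective embedding in which the Faltings height is $O(1+\log H)$. Finally, $\log H(\varphi(u))\ll1+\log H(u)$ because $\varphi$ is a morphism.

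By \eqref{E:HIT}, we may assume that $\Pi_{u,2}=\Pi_2$. An element of $\End(A_{u,\Kbar})\subseteq\Mat_m(\ZZ)$ then commutes with an open subgroup of $\Pi_2$. So it commutes with a subgroup of finite index in $\Lambda$, hence with $G$, and hence with $\calG$.

A subgroup $M_1$ of index at most $mJ$ in $\Pibar_{u,\ell}$ is the image of $\Gal_L$ for an extension $L/K$ of degree at most $mJ$. Suppose that $\ell>(\log x)^\gamma$, with $\gamma$ a large enough constant. The theorem of Masser and W\"ustholz then shows that $M_1$ acts semisimply on $\FF_\ell^m$, and so on $k^m$, with commutant spanned by endomorphisms of $A_{u,\Kbar}$. Every $M_1$-stable subspace of $k^m$ is the image of a projector in this commutant, and such a projector commutes with $\calG(k)$. This proves (b). \qed

\section{Proof of Theorem~\ref{T:main}}

Take $b$ and $C$ from Proposition~\ref{P:reduction} and $\gamma$ from Proposition~\ref{P:large}. Almost all $u\in\calB(x)$ have the following three properties:
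\begin{itemize}
\item $\Pi_{u,\ell}=\Pi_\ell\supseteq\Gamma_\ell$ for all $\ell<b$, by \eqref{E:HIT};
\item $\Pibar_{u,\ell}=\Pibar_\ell\supseteq S_\ell$ for all $b\leq\ell\leq(\log x)^\gamma$, by Propositions~\ref{P:medium} and \ref{P:facts}(v);
\item $\Pibar_{u,\ell}\supseteq S_\ell$ for all $\ell>(\log x)^\gamma$, by Proposition~\ref{P:large}.
\end{itemize}
For such $u$, Proposition~\ref{P:reduction} and \eqref{E:index} give $[\Pi:\Pi_u]\leq C$. Since $C$ does not depend on $x$, this inequality holds on a set of density $1$. \qed

\section{Proof of Theorem~\ref{T:general}}

We use Weil restriction, following \cite[\S10]{Zyw19a}. Shrinking $X$ does not change $\rho_A(\pi_1(X))$, so we may assume that $X$ is finite \'etale of some degree $d$ over an open subvariety $U$ of a projective space over $K$. Let $B\to U$ be the Weil restriction of $A$. Then $A$ is a direct factor of $B\times_UX$, so $\rho_A$ factors through the restriction of $\rho_B$ to $\pi_1(X)$. For a closed point $v$ of $X$ above $u\in U(K)$, we have $[K(v):K]\leq d$ and
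\[
[\rho_A(\pi_1(X)):\rho_{A_v}(\Gal_{K(v)})]\leq[\rho_B(\pi_1(U)):\rho_{B_u}(\Gal_{K(v)})]\leq d\,[\rho_B(\pi_1(U)):\rho_{B_u}(\Gal_K)].
\]
By Theorem~\ref{T:main} for $B$, the right side is bounded for infinitely many $u$. \qed

\end{document}
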